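\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\dW}{\mathsf{d}}
\newcommand{\rrm}{r_{\mathrm{Rm}}}
\newcommand{\eps}{\epsilon}

\title[Diffeomorphism Finiteness at Every Time]{Diffeomorphism Finiteness at Every Time for the Ricci Flow on K\"ahler Surfaces, and its Failure for Riemannian Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the local diffeomorphism type of a non-collapsed Ricci flow on a closed K\"ahler surface is bounded on every time slice, up to the singular time. This removes both the exceptional set of times and the forward existence hypothesis from a theorem of Fluck. We also show that the resulting statement is false for Riemannian flows in dimension four. The counterexamples are smooth flows on $\Sp^3\times\Sp^1$, obtained by bending the edge of the product of the Bryant soliton with a circle.
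\end{abstract}

\maketitle

\section{Introduction}

A basic question about singularities of the Ricci flow is how much topology can concentrate at small scales. In the elliptic setting, Anderson and Cheeger \cite{AC} proved diffeomorphism finiteness under an integral curvature bound. Cheeger and Naber \cite{CN} removed that bound for non-collapsed $4$-manifolds with bounded Ricci curvature. The theory of Bamler \cite{Bam1,Bam2,Bam3}, developed further by Fang and Li \cite{FL1,FL2}, makes it possible to ask the same question for Ricci flows under an entropy bound alone.

The closest earlier result is due to Fluck \cite[Theorem 1.1]{Fl}. He considers a Ricci flow on a closed K\"ahler surface, defined for $t\in[-10,10]$, with $\N_{x_0,0}(1)\geq-Y$. For $t\in[-1,1]$ outside a set of measure less than $\eps$, he finds an open set between $P^*_t(x_0,0;1)$ and $P^*_t(x_0,0;\Lambda(Y),2,2)$ which has one of $C(Y,\eps)$ diffeomorphism types. There are three restrictions here. Some times are discarded. The flow must survive until time $10$, which confines the result to scales below the type-I scale. Finally, the flow is K\"ahler. Our first result removes the first two restrictions.

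\begin{Theorem}[Finite Diffeomorphism Type at Every Time]\label{thm:main}
Let $Y<\infty$ and $\eta>0$. There exists $C(Y,\eta)<\infty$ with the following property. Let $(M^4,(g_t)_{t\in I})$ be a closed K\"ahler Ricci flow with $[-10,0]\subseteq I$, and suppose that $\N_{x_0,0}(1)\geq-Y$. Then for every $t\in I\cap[-1,1]$ there is an open set $\Omega_t$ with
$$P^*_t(x_0,0;1)\subseteq\Omega_t\subseteq P^*_t(x_0,0;1+\eta,2,2)$$
which is the interior of a compact smooth domain having one of $C(Y,\eta)$ diffeomorphism types.
\end{Theorem}

The time $t$ may be arbitrarily close to a singular time. One would most like to have Theorem \ref{thm:main} for all $4$-dimensional Ricci flows. Our second result shows that this is false, even for flows that survive until time $10$ and have a global entropy bound, and even if $1+\eta$ is replaced by an arbitrarily large radius.

\begin{Theorem}[Failure for Riemannian Flows]\label{thm:counter}
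There exists $Y_0<\infty$ with the following property. For all $\Lambda\geq1$ and $N\in\mathbb N$, there are a smooth Ricci flow $(\Sp^3\times\Sp^1,(g_t)_{t\in[-10,10]})$ and a point $x_0$ such that
\begin{enumerate}
\item $\N_{x,t}(\tau)\geq-Y_0$ whenever the left side is defined,
\item $P^*_0(x_0,0;1)$ meets at least $N$ components of $P^*_0(x_0,0;\Lambda,2,2)$.
\end{enumerate}
In particular, every set lying between these two has at least $N$ components.
\end{Theorem}

\begin{Remark}
Fluck expected the K\"ahler assumption to be necessary, and Theorem \ref{thm:counter} confirms this for the statement at every time. It makes no assertion about the Riemannian statement in which a set of times is discarded. The constant in Theorem \ref{thm:main} comes from compactness and is not effective.
\end{Remark}

The proof of Theorem \ref{thm:main} does not use a neck decomposition. A fixed domain in $M$ has the same topology at all times, so we may examine it at whichever time is convenient, and we may change this time from one bubble to the next. This reduces the problem to an induction on the order of the orbifold groups, as in \cite{AC,CN}. The K\"ahler condition enters through holomorphic spheres, which prevent smooth shrinkers from appearing before the flow ends. For the cylinder this is \cite[Lemma 4.1]{Fl}, which builds on \cite{CCD}. The entropy threshold $-\log2$, which we use near the final time, also appears in \cite{CCHZ}.

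For Theorem \ref{thm:counter}, we start from the product of a circle with a Bryant soliton of very small scale $\eps$. Away from its edge this is close to $\Sp^2\times\R^2$, and the sphere over $y=(y_1,y_2)$ disappears at about time $\eps y_1$. We perturb it so that this sphere disappears at about time $\eps T(y)$, where $T$ has no critical points and $\{T>0\}$ has many long fingers. The difficulty is to show that the flow stays smooth while its edge bends by a large amount. To do so we construct heat solutions which satisfy an approximate steady soliton equation. The error is controlled by a version of the estimate of Anderson and Chow \cite{ACh}, and the curvature by an approximate form of Hamilton's identity $R+|\nabla f|^2=1$. The use of the Lichnerowicz equation to propagate approximate structure follows Brendle \cite{Br}. The relation between linear modes on the cylinder and the Bryant soliton is studied for ancient flows by Bamler and Lai \cite{BL}.

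Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:self} treats almost selfsimilar points, and Section \ref{sec:cells} proves finiteness for domains with regular boundary. Section \ref{sec:bend} constructs the bent solitons and is independent of Sections \ref{sec:self} and \ref{sec:cells}. Both theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup and Basic Concepts}
All flows solve $\partial_tg=-2Rc$ on connected manifolds of real dimension four. They are closed, except in Section \ref{sec:bend} and where that section is applied. Constants $c,C$ may change from line to line. We write $\Box=\partial_t-\Delta$ and $\tf(x,t)=t$. The curvature scale $\rrm(x,t)$ is the supremum of those $r$ for which $|Rm|\leq r^{-2}$ on $B(x,t;r)\times([t-r^2,t+r^2]\cap I)$.

\subsection{Conjugate Heat Kernels}
Let $\nu_{p;s}$ be the conjugate heat kernel measure based at a spacetime point $p$, and let $\N_p(\tau)$ be its Nash entropy, which is non-increasing in $\tau$. The quantity
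$$\dW_s(p,q)=d^{g_s}_{W_1}(\nu_{p;s},\nu_{q;s})$$
is non-decreasing in $s$. For a dimensional constant $H$, each $p$ has an $H$-center $z$ at each time $s\leq\tf(p)$, meaning that $\int d_{g_s}^2(z,\cdot)\,d\nu_{p;s}\leq H(\tf(p)-s)$. See \cite{Bam1} for these facts. We set
$$P^*(p;A,T^-,T^+)=\{q:\ -T^-\leq\tf(q)-\tf(p)\leq T^+,\ \dW_{\tf(p)-T^-}(p,q)<A\}$$
and $P^*(p;r)=P^*(p;r,r^2,r^2)$. A subscript $t$ denotes the time slice. We also use the spacetime metric of Fang and Li \cite{FL1},
$$d^*(p,q)=\inf_{s\leq\min(\tf(p),\tf(q))}\max\Big\{\sqrt{\max(\tf(p),\tf(q))-s},\ \dW_s(p,q)\Big\}.$$

\begin{Lemma}\label{lem:F}
Fix $p_0$ and $s_0\leq\tf(p_0)$. Set $F(p)=\dW_{s_0}(p_0,p)$ for $\tf(p)\geq s_0$.
\begin{enumerate}
\item We have $|F(p)-F(q)|\leq\dW_s(p,q)$ for $s\geq s_0$. In particular, $F(\cdot,t)$ is $1$-Lipschitz.
\item If $0<\rho(t)\leq\min\{\rrm(x,t),\sqrt{t-s_0}\}$ on $(t_1,t_2)$, then
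$$|F(x,t_2)-F(x,t_1)|\leq C\int_{t_1}^{t_2}\rho^{-1}\,dt.$$
\item Let $E\subseteq M$ be a compact domain, $s_0\leq s\leq t$, and $p\in E\times[s,t]$. Then there is $q\in(E\times\{s\})\cup(\partial E\times[s,t])$ with $|F(p)-F(q)|\leq2\sqrt{H(t-s)}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows from the triangle inequality and monotonicity. By duality, $F$ is the supremum of $w-w(p_0)$ over heat solutions $w$ which are $1$-Lipschitz at time $s_0$. These remain $1$-Lipschitz, so interior estimates give $|\partial_tw(x,t)|\leq C/\rho(t)$. This proves (2).

For (3), let $z$ be an $H$-center of $p$ at time $s$, and let $w$ be the heat solution with $w(\cdot,s)=d_{g_s}(z,\cdot)$. Then $w(q)=d_{W_1}(\delta_z,\nu_{q;s})$ for all $q$, and $w(p)\leq\sqrt{H(t-s)}$. The minimum principle gives a point $q$ on the parabolic boundary with $w(q)\leq w(p)$. Hence $\dW_s(p,q)\leq2w(p)$.
\end{proof}

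\subsection{Limits of Non-Collapsed Flows}
Consider a sequence of flows on intervals $I_i$. We call subsets $A_i\subseteq M_i\times I_i$ \emph{bounded} if there are $A,T,Y<\infty$ and points $p_i$, with $\tf(p_i)$ bounded, such that
$$A_i\subseteq P^*(p_i;A,T,T),\qquad[\tf(p_i)-T-2,\tf(p_i)]\subseteq I_i,\qquad\N_{p_i}(1)\geq-Y.$$
The following facts about bounded sequences are from \cite{Bam1}.
\begin{enumerate}
\item[(A)] The spaces $(A_i,d^*)$ are uniformly totally bounded, and their time slices have bounded volume (Theorems 9.11 and 9.8).
\item[(B)] For each $\tau\in(0,\frac12]$, the functions $p\mapsto\N_p(\tau)$ are uniformly bounded and $d^*$-equicontinuous on $A_i$ (Proposition 5.2 and Corollary 5.11).
\item[(C)] There is $\eps_0>0$ such that $\N_p(r^2)\geq-\eps_0$ implies $\rrm(p)\geq\eps_0r$. Conversely, on $A_i\cap\{\rrm\geq c\}$ we have $\N_p(\tau)\to0$ uniformly as $\tau\to0$ (Section 10).
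\item[(D)] Near $A_i\cap\{\rrm\geq c\}$, the injectivity radius is bounded below, and $d^*$ is locally comparable with the usual parabolic distance (Theorem 6.1 and Corollary 9.6).
\end{enumerate}

Along a subsequence, $(A_i,d^*)$ therefore converges in the Gromov--Hausdorff sense to a compact metric space $Z$, and $\tf$ and $\N_\cdot(\tau)$ converge to continuous functions on $Z$. The function $\N_z(0)=\sup_\tau\N_z(\tau)$ is lower semicontinuous. By (C), the singular set
$$\mathcal S=\{z:\N_z(0)<0\}=\{z:\N_z(0)\leq-\eps_0\}$$
is closed. If $z_i\to z$, then $\rrm(z_i)\to0$ when $z\in\mathcal S$, and $\liminf\rrm(z_i)>0$ otherwise.

The next statement combines \cite[Theorems 6.49, 9.31]{Bam2} with \cite[Theorems 2.5, 2.10, 2.11, 2.16, 2.18, 2.46, Propositions 7.1, 9.1]{Bam3}. In part (2), Proposition 9.1 of \cite{Bam3} turns the bound on $d^*$ into a bound on $\dW_s$ for every $s<t_*$.

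\begin{Theorem}[Bamler]\label{thm:bam}
Suppose that $\inf I_i\to-\infty$, that $\tf(p_i)=0$, and that $\N_{p_i}(\tau)\to W$ for every $\tau>0$. The following hold after passing to subsequences.
\begin{enumerate}
\item The flows based at $p_i$ $\mathbb F$-converge to the flow $(g_t)_{t<0}$ of a complete connected orbifold shrinker $(X,f)$ with isolated singularities and entropy $W$. Each isotropy group has order at most $e^{-W}$. If $X$ is flat, then it is a static cone $\R^4/\Gamma$ with $W=-\log|\Gamma|$. There are embeddings $\psi_i$ of an exhaustion of $X_{\rm reg}$ into $M_i$ with $\psi_i^*g_{i,t}\to g_t$ locally smoothly on $X_{\rm reg}\times(-\infty,0)$.
\item Suppose that $d^*(p_i,q_i)$ is bounded and $\tf(q_i)\to t_*\leq0$. Then $(\nu_{q_i;s})_{s<t_*}$ converges to a conjugate heat flow $\mu_s$ on $X$ with variance at most $H(t_*-s)$. The densities converge smoothly on $X_{\rm reg}$, and Wasserstein distances converge for almost every $s$. If $q_i=(\psi_i(y),t_*)$ with $t_*<0$, then $\mu$ is the heat kernel based at $(y,t_*)$. If $\N_{q_i}(\tau)\to W$ for all $\tau$, then the potential $f'$ of $\mu$ satisfies $Rc+\nabla^2f'=g/(2(t_*-s))$.
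\end{enumerate}
\end{Theorem}

Suppose that $z_j\to z$ in $Z$, that $\N_{z_j}(0)\to\N_z(0)$, and that $r_j\to0$. Monotonicity and (B) give $\N_{z_j}(\tau r_j^2)\to\N_z(0)$ for every $\tau$. Choose $i_j\to\infty$ quickly, base the $i_j$-th flow at a point approximating $z_j$, and rescale $r_j$ to $1$. The resulting sequence satisfies the hypothesis of Theorem \ref{thm:bam} with $W=\N_z(0)$. We call it a \emph{blow-up at $z_j$ at scale $r_j$}.

\section{Almost Selfsimilar Points}\label{sec:self}

In this section we determine the limits with two centers, and we show that in the K\"ahler case smooth shrinkers occur only at the end of the flow.

\begin{Lemma}[Two Centers]\label{lem:two}
In Theorem \ref{thm:bam}, suppose that $W<0$, that $\N_{q_i}(\tau)\to W$ for all $\tau$, and that $d^*(p_i,q_i)$ has a positive limit. If $t_*<0$, then $X$ is a flat cone. If $t_*=0$, then $X$ is smooth and non-flat, and it splits off a line.
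\end{Lemma}
\begin{proof}
At a time $s<t_*$, the function $h=f'-f$ satisfies $\nabla^2h=ag$ with $a=\frac1{2(t_*-s)}-\frac1{2|s|}$. It is bounded near each orbifold point, so it extends smoothly in orbifold charts.

If $t_*<0$, then $a>0$. The flow of $-\nabla h$ acts by homotheties which contract $X$ to the minimum point of $h$. The curvature is bounded near that point, so $X$ is flat.

If $t_*=0$, then $a=0$. If $h$ were constant for almost every $s$, the two probability measures would coincide, and then $d^*(p_i,q_i)\to0$. So for some $s$, the field $\nabla h$ is parallel and non-zero. The isotropy groups fix this field and act freely on $\Sp^3$, so they are trivial. Finally, $X$ is not flat because $W<0$.
\end{proof}

We use the classification of smooth complete K\"ahler shrinker surfaces, completed in \cite{BCCD} and \cite[Theorem 1.1]{LW}. A non-flat one is a del Pezzo surface, $\mathbb P^1\times\mathbb C$, or a one-point blow-up of $\mathbb C^2$ or of $\mathbb P^1\times\mathbb C$. The only one that splits off a line is the standard $\mathbb P^1\times\mathbb C$, whose entropy is $\log2-1>-\log2$.

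\begin{Lemma}[No Early Smooth Shrinkers]\label{lem:kahler}
In Theorem \ref{thm:bam}, suppose that the flows are K\"ahler and that $X$ is smooth and non-flat. Then $\sup I_i\to0$.
\end{Lemma}
\begin{proof}
The complex structures are parallel, so they subconverge smoothly and $X$ is K\"ahler. By the classification, $X$ contains an embedded rational curve $\Sigma$ with $\Sigma^2\geq-1$. Such a curve is Fredholm regular, so it persists under small perturbations of the complex structure \cite[Section 3.3]{MS}; see also \cite[Corollaries 2.3, 2.4]{CCD}. Thus $M_i$ contains holomorphic spheres converging to $\Sigma$. Their areas are affine functions of $t$ with slope $-4\pi(\Sigma^2+2)<0$, and for $t<0$ they converge to $4\pi(\Sigma^2+2)|t|$. These functions vanish at times tending to $0$, and they are positive on $I_i$.
\end{proof}

\begin{Lemma}\label{lem:reg}
For each $W>-\log2$ there is $c>0$ with the following property. If a K\"ahler flow is defined on $[t-3r^2,t+r^2]$ and $\N_{x,t}(r^2)\geq W$, then $\rrm(x,t)\geq cr$.
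\end{Lemma}
\begin{proof}
Otherwise, after rescaling to $r=1$, a sequence of counterexamples converges to a point $z$ with $W\leq\N_z(0)<0$. A blow-up at $z$ has a limit $X$ whose isotropy groups have order less than $2$. So $X$ is smooth and non-flat. The rescaled flows satisfy $\sup I_i\to\infty$, which contradicts Lemma \ref{lem:kahler}.
\end{proof}

\section{Round Cells}\label{sec:cells}

In this section we bound the topology of domains whose boundaries stay regular for a definite time.

\begin{Definition}
Let $J$ be a compact interval of positive length contained in each $I_i$. Compact smooth domains $D_i\subseteq M_i$ are \emph{tame over $J$} if the sets $D_i\times J$ are bounded and the following holds for some $c>0$. At every time in $J$, we have $\rrm\geq c$ on $\partial D_i$, the second fundamental form of $\partial D_i$ is bounded by $c^{-1}$, and its normal injectivity radius is at least $c$.
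\end{Definition}

\begin{Theorem}\label{thm:tame}
A tame sequence of domains in K\"ahler flows contains only finitely many diffeomorphism types.
\end{Theorem}

The induction in the proof runs over the following class of domains.

\begin{Definition}
A \emph{round cell} of scale $r$ at time $t$ is a compact smooth domain $D$, bounded by a single spherical space form, with the following properties.
\begin{enumerate}
\item Its \emph{track} $D\times[t-r^2,t]$ has $d^*$-diameter at most $10r$.
\item At each time in $[t-r^2,t]$, the boundary is convex with principal curvatures in $[\frac1{2r},\frac2r]$, its normal injectivity radius is at least $r/20$, and $\rrm\geq r/20$ on it.
\end{enumerate}
A \emph{wild sequence of order $m$} is a sequence of pairwise non-diffeomorphic round cells $D_i$ of scale $1$ at time $0$, in K\"ahler flows with $\inf I_i\to-\infty$, such that
$$\liminf_{i\to\infty}\ \inf_{p\in D_i\times[-1,0]}\N_p(\tau)\geq-\log m\qquad\text{for every }\tau>0.$$
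\end{Definition}

Round cells are connected, since $M$ and $\partial D$ are. Wild sequences are tame over $[-1,0]$.

\begin{Lemma}\label{lem:cone}
In Theorem \ref{thm:bam}, suppose that $X=\R^4/\Gamma$. Let $t_i\to t<0$ and $0<r\leq\sqrt{|t|}$. For large $i$, the hypersurface $\psi_i(\{|y|=r\})$ bounds a round cell $E_i$ of scale $r$ at time $t_i$. Moreover, for each $A$ there is $A'$ such that the following holds for large $i$. If $x\notin E_i$ and $d^*(p_i,(x,t_i))\leq A$, then
$$x\in\psi_i(\{r<|y|<A'\})\qquad\text{and}\qquad\rrm(x,t_i)\geq r/20.$$
\end{Lemma}
\begin{proof}
Let $d^*(p_i,q_i)$ be bounded and let $\tf(q_i)\to s<0$. The cone is static, so the limiting conjugate heat flow is $W_1$-Cauchy as time increases to $s$. Its variance tends to $0$, so it is the heat kernel based at some point $(y,s)$. We write $q_i\to(y,s)$. The $d^*$-distances between such sequences converge to those of the static cone. If $y\neq0$, then $d^*(q_i,(\psi_i(y),s))\to0$. By (D), we then have $q_i=(\psi_i(y_i),\tf(q_i))$ with $y_i\to y$.

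Let $J=[t-2r^2,t/2]$. Increase $A$ so that $\{|y|\leq r\}\times J$ lies within $d^*$-distance $A-1$ of $(0,0)$. Choose $A'$ so that $\{|y|\geq A'\}\times J$ has distance greater than $A+1$ from $(0,0)$. For $s\in J$, set
$$E_i(s)=\{x:d^*(p_i,(x,s))\leq A\}\setminus\psi_i(\{r<|y|<A'\}).$$
By the first paragraph, every sequence of points of these sets subconverges to a point of $\{|y|\leq r\}\times J$. So for large $i$ the inequality in the definition is strict on $E_i(s)$, and $E_i(s)$ is a compact domain with boundary $\psi_i(\{|y|=r\})$. A connected hypersurface bounds at most one domain on a given side. Hence $E_i=E_i(s)$ depends on neither $s$ nor $A$.

In the static cone, $\{|y|\leq r\}\times[t-r^2,t]$ has $d^*$-diameter at most $(2+\sqrt8)r<5r$. This gives the diameter bound. The remaining assertions follow from smooth convergence.
\end{proof}

\begin{Proposition}[Concentration of Topology]\label{prop:conc}
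Let $D_i$ be pairwise non-diffeomorphic domains in K\"ahler flows, tame over $J$, and let $Z$ be a limit of $D_i\times J$. After passing to a subsequence, there are an integer $m\geq2$, a time $t$ in the interior of $J$, and points $z,z'\in Z$ such that
\begin{enumerate}
\item $z$ is a limit of points of $D_i\times\{t\}$, and $\tf(z')>t$,
\item $\N_z(0)=\N_{z'}(0)=-\log m$,
\item a wild sequence of order $m$ exists.
\end{enumerate}
\end{Proposition}
\begin{proof}
We first choose the time. The countability argument is a standard one; compare the treatment of the lowest stratum in \cite{FL2}. The graph $\{(z,\N_z(0)):z\in\mathcal S\}\subseteq Z\times\R$ has a countable base of open sets $U$. Choose $t$ in the interior of $J$, different from all the numbers $\sup_U\tf$ and from all the numbers
$$\sup\{\tf(z):\N_z(0)=-\log m\},\qquad m\geq2.$$
Pass to a subsequence along which $D_i\times\{t\}$ converges to a compact set $K\subseteq Z$.

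Let $z\in K\cap\mathcal S$, and let $z_i\in D_i\times\{t\}$ converge to $z$. By the choice of $t$, there are $z^j\to z$ with $\tf(z^j)>t$ and $\N_{z^j}(0)\to\N_z(0)$. Set $d_j=d(z,z^j)$ and $r_j=\sqrt{\tf(z^j)-t}\leq d_j$. Suppose that $r_j/d_j\to0$ along a subsequence. Then by Lemma \ref{lem:two}, a blow-up at $z^j$ at scale $d_j$ has a smooth non-flat limit. Since $t<\max J$, this contradicts Lemma \ref{lem:kahler}.

So $r_j$ and $d_j$ are comparable. By Lemma \ref{lem:two}, every blow-up at $z^j$ at scale $r_j$ subconverges to a flat cone, in which the time $t$ becomes $-1$. In particular, $\N_z(0)=-\log m(z)$ for an integer $m(z)\geq2$. The indices $i_j$ in the blow-up may be any that are large enough, so Lemma \ref{lem:cone} gives the following. There are arbitrarily small $r$ such that, for all large $i$, there is a round cell $E_i(z,r)$ of scale $r$ at time $t$ with
\begin{equation}\label{eq:outside}
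\rrm(x,t)\geq r/20\qquad\text{if }x\notin E_i(z,r)\text{ and }d^*(z_i,(x,t))\leq40r.
\end{equation}
Since $\rrm(z_i)\to0$, this cell contains $z_i$. The limit of $\partial D_i\times\{t\}$ is compact and disjoint from $\mathcal S$. So for small $r$ the cell misses $\partial D_i$, and therefore lies in the interior of $D_i$.

Fix $k\in\mathbb N$. Cover $K\cap\mathcal S$ by finitely many balls $B(z,11r)$, with $r<1/k$ as above. Select a disjoint subfamily $B(z_a,11r_a)$ such that the balls $B(z_a,33r_a)$ still cover. For large $i$, the cells $E_i(z_a,r_a)$ are uniformly separated. Let $B_i$ be obtained from $D_i$ by removing their interiors. A sequence of points of $B_i\times\{t\}$ subconverges either to a regular point or to a point of some $B(z_a,33r_a)$. By \eqref{eq:outside}, it follows that $\rrm$ is uniformly bounded below on $B_i\times\{t\}$. By (A), (D), and Cheeger's finiteness theorem for manifolds with boundary \cite{Ko}, the $B_i$ have finitely many diffeomorphism types.

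The mapping class group of a spherical $3$-dimensional space form is finite \cite{McC}. So given pieces can be glued along these boundaries in only finitely many ways. Since the $D_i$ are pairwise non-diffeomorphic, there is an index $a$ for which the cells $E_i(z_a,r_a)$ have infinitely many types. In particular, $K\cap\mathcal S$ is not empty. Denote this center and scale by $z(k)$ and $r(k)$.

Pass to a subsequence with $z(k)\to z\in K\cap\mathcal S$, and put $m=m(z)$. Choose $i_k\to\infty$ so that the cells $E_{i_k}(z(k),r(k))$ are pairwise non-diffeomorphic and their tracks converge to $z$. For points $p_k$ in these tracks, any $\tau>0$, and any small $\tau_0>0$, we have
$$\liminf_k\N_{p_k}(\tau r(k)^2)\geq\lim_k\N_{p_k}(\tau_0)=\N_z(\tau_0).$$
Letting $\tau_0\to0$ shows that the rescaled cells form a wild sequence of order $m$. The point $z'$ exists by the second condition on $t$.
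\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
If the theorem fails, then Proposition \ref{prop:conc} gives a wild sequence. Choose one, $D_i$, whose order $m$ is minimal. We may assume that no $D_i$ is a ball.

Fix $i$, and consider the round cells which are diffeomorphic to $D_i$ and whose tracks lie in that of $D_i$. In a fixed smooth flow, a round cell of very small scale is a convex body in normal coordinates, and so is a ball. The scales of the cells under consideration therefore have a positive infimum. Replace $D_i$ by one whose scale is less than twice this infimum, and rescale. By monotonicity of the entropy, we again have a wild sequence of order $m$. It now has the following property:
\begin{equation}\label{eq:min}
\begin{gathered}
\text{no round cell of scale at most }\tfrac12\text{ with track in }D_i\times[-1,0]\\
\text{is diffeomorphic to }D_i.
\end{gathered}
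\end{equation}

Apply Proposition \ref{prop:conc} to this sequence, obtaining $m',t,z,z'$. The entropy bound gives $m'\leq m$, so $m'=m$ by minimality. Let $p_i\to z'$ and $q_i\to z$, with $q_i\in D_i\times\{t\}$. The entropy bound and monotonicity force
$$\N_{p_i}(\tau)\to-\log m,\qquad\N_{q_i}(\tau)\to-\log m\qquad\text{for every }\tau>0.$$
By Lemma \ref{lem:two}, the flows based at $p_i$ subconverge to a flat cone $\R^4/\Gamma$.

Fix a small $r\leq\frac12$ with $t-r^2>-1$, and let $E_i$ be the cell of scale $r$ at time $t$ given by Lemma \ref{lem:cone}. As before, $E_i$ contains $q_i$ and lies in the interior of $D_i$. The same lemma shows that $D_i\setminus E_i\subseteq\psi_i(\{r<|y|<A'\})$. For large $i$, the set
$$\{|y|\leq r\}\cup\psi_i^{-1}(D_i\setminus E_i)$$
is thus a compact connected domain in $\R^4/\Gamma$ with strictly convex boundary. It contains the vertex, so its preimage in $\R^4$ is connected, and hence convex. Radial segments now identify the closure of $D_i\setminus E_i$ with $(\Sp^3/\Gamma)\times[0,1]$. So $E_i$ is diffeomorphic to $D_i$, contradicting \eqref{eq:min}.
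\end{proof}

\section{Bending the Bryant Soliton}\label{sec:bend}

In this section we construct the flows used in Theorem \ref{thm:counter}, first on $\R^3\times\Sp^1$, where $\Sp^1=\R/2\pi\mathbb Z$.

\subsection{The Model}
Let $g_B=dr^2+\phi_B^2g_{\Sp^2}$ be the Bryant soliton \cite{Bry}, normalized by $Rc=\nabla^2f$, $R+|\nabla f|^2=1$, and $f(0)=0$. Its radial and orbital sectional curvatures $K_1,K_2$ are positive. As $r\to\infty$, it is asymptotically cylindrical at the scale $\phi_B$, and
$$f\sim r,\qquad\phi_B^2\sim2r,\qquad(\phi_B')^2=O(r^{-1}),\qquad K_1=O(r^{-2}).$$
The soliton equation gives $\phi_B'f'/\phi_B=K_1+K_2$. Hence
$$\frac d{df}\Big(\frac{\phi_B^2}2\Big)=\frac{\phi_B^2(K_1+K_2)}{1-R}=1+O(r^{-1}),$$
and so
\begin{equation}\label{eq:log}
|\tfrac12\phi_B^2-f|\leq C\log(2+f).
\end{equation}

For any metric, let $\lambda$ denote the largest eigenvalue of $k\mapsto R_{ipjq}k_{pq}$ on symmetric $2$-tensors, with the sign for which $g\mapsto Rc$. The following is a strict form of the inequality behind \cite{ACh}.

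\begin{Lemma}\label{lem:AC}
There are $\theta\in(0,\frac14]$ and $c_0\in(0,\frac\theta3]$ such that, on $(\R^3,g_B)\times\R$,
$$2(1+\theta)\frac{|Rc|^2}R-\theta(1+\theta)\frac{|\nabla R|^2}{R^2}-2\lambda\geq3c_0R.$$
\end{Lemma}
\begin{proof}
Here $R=4K_1+2K_2$, and $\lambda$ is the positive root of $\lambda(\lambda-K_2)=2K_1^2$. Put
$$x=\frac{|Rc|^2}R=K_2+\frac{3K_1^2}{K_2+2K_1}.$$
Then
$$x(x-K_2)-2K_1^2=\frac{K_1^2(K_2-K_1)^2}{(K_2+2K_1)^2},$$
so $x\geq\lambda$, with equality only where $K_1=K_2$. The identities $K_2'=2(\phi_B'/\phi_B)(K_1-K_2)$ and $R'=-4K_1f'$ give
$$\big(\phi_B^3(K_2-K_1)\big)'=\phi_B^3K_1f'>0.$$
Thus $x>\lambda$ for $r>0$.

The left side of the claimed inequality equals $2(x-\lambda)+\theta\big(2x-(1+\theta)|\nabla R|^2/R^2\big)$. We have $x\geq R/3$, and $|\nabla R|^2\leq R^3/4$ for $r$ near $0$ and near $\infty$. In those regions the expression is at least $\theta R/3$. On the remaining compact range of $r$, it is positive once $\theta$ is small.
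\end{proof}

Fix $C_0$ bounding $|Rm|/R+|\nabla R|/R^{3/2}+|\nabla^2R|/R^2$ on both $(\R^3,g_B)\times\R$ and $\Sp^2\times\R^2$.

\subsection{The Initial Metric}
Let $V(y,t)$ be a bounded solution of the Euclidean heat equation on $(\R\times\Sp^1)\times[-10,10]$. Assume that $V(\cdot,-10)$ is smooth and compactly supported, and that $|\partial_1V|\leq\frac12$. Put
$$T(y,t)=y_1+V(y,t).$$
From now on, constants may depend on $V$ but not on $\eps$, unless indicated, and $\eps>0$ is small depending on $V$.

On $\R^3\times\Sp^1$, define $\bar g=\eps^2g_B+dy_2^2$ and
$$u_1=\eps f-\frac{10}\eps,\qquad u_2=y_2,\qquad g_{-10}=\bar g+2\eps V(u_1,u_2,-10)\,g_{\Sp^2}.$$
On the support of the perturbation, the squared radius of the spheres is $20+O(\eps)$. There $g_{-10}-\bar g=O(\eps)$ in every $C^j$, and both Ricci tensors equal $g_{\Sp^2}+O(\eps)$. In particular, $R>0$ everywhere.

Let $g_t$ be the maximal complete solution with bounded curvature starting from $g_{-10}$ \cite{Shi}. It has $R>0$. By uniqueness \cite{CZ} it is $O(3)$-invariant, so away from the axis it has the form $h_t+\phi^2g_{\Sp^2}$.

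\begin{Lemma}[Closing Up]\label{lem:close}
Suppose that $g_t$ exists with bounded curvature on $[-10,t_1]$, where $t_1\leq10$. Then it is a locally smooth limit of Ricci flows $g_{i,t}$ on $\Sp^3\times\Sp^1$, defined on $[-10,t_1]$, whose Nash entropies are all at least $-Y_0$. Also, $g_t$ is $\kappa$-non-collapsed at scales below $1$. The constants $Y_0$ and $\kappa$ are universal.
\end{Lemma}
\begin{proof}
Cut the $\R^3$ factor at $r=i$, and attach a standard cap of positive scalar curvature at the scale of the neck. As $i\to\infty$, the geometry near the cap tends to that of flat $\R^3\times\Sp^1$.

Let $A\geq1$ bound the curvature of $g_t$. Suppose that the curvature of $g_{i,t}$ first reaches $2A$ at some time at most $t_1$, for infinitely many $i$. Take a limit based at points where this happens. It is a complete flow with bounded curvature, starting either from $g_{-10}$ or from a flat metric. Both cases contradict uniqueness. So the flows exist on $[-10,t_1]$, and by uniqueness again they converge to $g_t$.

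Each point of the initial metric is the center of a ball of radius comparable to $(1+R)^{-1/2}$. At that scale the ball has universally bounded geometry, and $1+R$ varies on it by a bounded factor. A partition of unity gives
$$\|w\|_{L^4}^2\leq C\int\big(|\nabla w|^2+(1+R)w^2\big)$$
with $C$ universal. By Jensen's inequality, $\mu(g_{i,-10},\tau)\geq-Y_0$ for $\tau\leq30$. Perelman's monotonicity and non-collapsing theorems \cite{Per} give the remaining claims.
\end{proof}

\subsection{The Approximate Soliton Equation}
Extend $u_1,u_2$ by the heat equation, with $u_2$ circle-valued. They are $O(3)$-invariant and $1$-Lipschitz. With $u=(u_1,u_2)$ and $Q=1+R$, define
\begin{align*}
\xi_a&=\eps\,(\partial_aT)(u,t),&\Pi_{ab}&=\delta_{ab}-\langle\nabla u_a,\nabla u_b\rangle,\\
k_a&=\nabla^2u_a-\xi_aRc,&G_{ab}&=\xi_a\xi_bR-\Pi_{ab}.
\end{align*}
Note that $\eps/2\leq|\xi|\leq C\eps$.

For $\bar g$ and $V=0$, both $k$ and $G$ vanish. The perturbation does not change $h$, and it adds $\eps V$ to $\phi^2/2$. It therefore adds
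$$\eps\langle\nabla V,\nabla u_a\rangle g_{\Sp^2}=\eps\,\partial_aV\,g_{\Sp^2}+O(\eps^3)$$
to $\nabla^2u_a$. Since both Ricci tensors are $g_{\Sp^2}+O(\eps)$ on the support, at time $-10$ we have
\begin{equation}\label{eq:init}
|k|+|G|\leq C\eps^2,\qquad|\Pi|\leq C\eps^2Q.
\end{equation}
At that time we also have, for every $j\geq0$,
\begin{equation}\label{eq:der}
|\nabla^jRm|\leq C_jQ^{1+j/2},\qquad|\nabla^{2+j}u_a|\leq C_j\eps Q^{1+j/2}.
\end{equation}

\begin{Proposition}[Long-Time Existence]\label{prop:exist}
For small $\eps$, the flow $g_t$ exists on $[-10,10]$ with bounded curvature. It satisfies \eqref{eq:der}, and
\begin{gather}
Q\leq C\eps^{-2},\qquad\rrm\geq cQ^{-1/2},\qquad|\Pi|\leq C\eps^2Q,\label{eq:a}\\
\phi^2Q\leq C(1+\phi^2),\qquad|\nabla\phi|^2\leq C\eps^2Q(1+\phi^2).\label{eq:b}
\end{gather}
Moreover, there is $\delta>0$, independent of $\eps$, such that where $\eps^2Q\leq\delta$ we have
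\begin{equation}\label{eq:c}
|Rc(v,v)|\leq C\eps Q^{3/2}|v|^2\qquad\text{for all }v\text{ normal to the orbits.}
\end{equation}
\end{Proposition}
\begin{proof}
Set
$$\mathcal E=\frac{|Rm|}Q+\frac{|\nabla R|}{Q^{3/2}}+\frac{|\nabla^2R|}{Q^2},\qquad\mathcal D=2(1+\theta)\frac{|Rc|^2}Q-\theta(1+\theta)\frac{|\nabla R|^2}{Q^2}-2\lambda,$$
so that $\Box Q^{1+\theta}=(\mathcal D+2\lambda)Q^{1+\theta}$. Suppose that on $[-10,t_1]$, with $t_1\leq10$, we have
\begin{equation}\label{eq:boot}
\mathcal E\leq3C_0,\qquad\mathcal D\geq c_0Q-2,\qquad\eps^2R\leq8,\qquad|k|\leq\eps Q.
\end{equation}
We will deduce that on the same interval
\begin{equation}\label{eq:better}
\mathcal E\leq2C_0,\qquad\mathcal D\geq2c_0Q-2,\qquad\eps^2R\leq5,\qquad|k|\leq C\eps^{3/2}Q.
\end{equation}
The maximum principle will be applied only to bounded functions on a flow of bounded curvature.

\emph{Step 1: derivative bounds.} The bound on $\mathcal E$ gives $|\nabla Q|\leq CQ^{3/2}$ and $|\partial_tQ|\leq CQ^2$. So $Q$ varies by a bounded factor on parabolic neighborhoods of radius $cQ^{-1/2}$. Also, $|\nabla^2u_a|\leq C\eps Q$. Both $\nabla^2u_a$ and $Rc$ solve the Lichnerowicz equation $\partial_t=\Delta_L$. Local derivative estimates, in the form that uses bounds on the initial data \cite[Theorem 3.29]{MT}, now give \eqref{eq:der} on $[-10,t_1]$.

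The Lie derivative of $Rc$ along $\nabla u_a$ is the linearization of $Rc$ applied to $2\nabla^2u_a$. Together with the Ricci identity, this gives
\begin{equation}\label{eq:along}
|Rm(\cdot,\cdot)\nabla u_a|\leq C\eps Q^{3/2},\qquad|\nabla^j(\nabla_{\nabla u_a}Rc)|\leq C\eps Q^{2+j/2}\quad(j=0,1).
\end{equation}
Next, $\Box\Pi_{ab}=2\langle\nabla^2u_a,\nabla^2u_b\rangle=O(\eps^2Q^2)$, while $\Box R\geq R^2/2$. Comparison with $C\eps^2(R+t+11)$ gives $|\Pi|\leq C\eps^2Q$. Since $T$ solves the heat equation,
\begin{equation}\label{eq:xi}
\nabla\xi_a=\eps\,\partial_{ab}T\,\nabla u_b,\qquad\Box\xi_a=\eps\,\Pi_{bc}\,\partial_{abc}T=O(\eps^3Q).
\end{equation}

\emph{Step 2: the estimate for $k$.} We have
$$(\partial_t-\Delta_L)k_a=-(\Box\xi_a)Rc+2\nabla_{\nabla\xi_a}Rc.$$
By \eqref{eq:along} and \eqref{eq:xi}, the right side is $O(\eps^2Q^2)$. Hence, where $k_a\neq0$,
$$\Box|k_a|\leq2\lambda|k_a|+C\eps^2Q^2.$$
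By \eqref{eq:boot}, the function $B=A\eps^2e^{2(t+10)}Q^{1+\theta}$ satisfies
$$\Box B\geq(2\lambda+c_0Q)B\geq2\lambda B+c_0A\eps^2Q^2.$$
For large $A$, the maximum principle and \eqref{eq:init} give $|k_a|\leq B$. Since $\theta\leq\frac14$ and $Q\leq C\eps^{-2}$, we conclude that $|k|\leq C\eps^{3/2}Q$.

\emph{Step 3: the curvature bound.} We compute
$$\Box G_{ab}=2\xi_a\xi_b|Rc|^2-2\langle\nabla^2u_a,\nabla^2u_b\rangle+R\,\Box(\xi_a\xi_b)-2\langle\nabla(\xi_a\xi_b),\nabla R\rangle.$$
By Step 2, the first two terms together are $O(\eps^{5/2}Q^2)$. By \eqref{eq:along} and \eqref{eq:xi}, the last two are $O(\eps^2Q)$ and $O(\eps^3Q^2)$. Thus
$$|\Box G|\leq C(\eps^{5/2}R^2+\eps^{3/2}).$$
Comparison with $C(\eps^{5/2}R+\eps^{3/2}(t+11))$ gives $|G|\leq C\eps^{1/2}$. As a matrix, $\Pi$ is at most the identity. Evaluating $G$ in the direction of $\xi$ therefore yields $|\xi|^2R\leq1+C\eps^{1/2}$. Since $|\xi|\geq\eps/2$, we obtain $\eps^2R\leq5$.

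\emph{Step 4: points with $\eps^2Q\leq\delta$.} For small $\delta$, the vectors $\nabla u_1,\nabla u_2$ are almost orthonormal. They are normal to the orbits, so the point is off the axis and they span the normal plane. By \eqref{eq:along}, the estimate \eqref{eq:c} holds, and $Rm$ is within $C\sqrt\delta\,Q$ of the curvature tensor of $\Sp^2\times\R^2$ with scalar curvature $R$. Since $R$ is invariant, $\nabla R$ lies in the normal plane. So \eqref{eq:along} also gives
$$|\nabla R|\leq C\sqrt\delta\,Q^{3/2},\qquad|\nabla^2R|\leq C\sqrt\delta\,Q^2.$$
On the cylinder, $2|Rc|^2=R^2$ and $2\lambda=R$. Hence $\mathcal E\leq C_0+C\sqrt\delta$, and
$$\mathcal D\geq(1+\theta)\frac{R^2}Q-R-C\sqrt\delta\,Q\geq(\theta-C\sqrt\delta)Q-2.$$
For a fixed small $\delta$, this gives the first two bounds in \eqref{eq:better}.

The restriction of $\nabla^2u_a$ to an orbit is $\phi^{-1}\langle\nabla\phi,\nabla u_a\rangle g$, so $|\nabla\phi|\leq C\eps Q\phi$. The orbital sectional curvature is $(1-|\nabla\phi|^2)/\phi^2$. Decreasing $\delta$ if necessary, we get $|R-2\phi^{-2}|\leq Q/2$. These two bounds imply \eqref{eq:b}.

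\emph{Step 5: points with $\eps^2Q\geq\delta$.} Consider any sequence of such points with $\eps\to0$. Rescale their time slices by $\eps^{-2}$. By \eqref{eq:der} and Lemma \ref{lem:close}, a subsequence converges smoothly to a complete manifold which is $\kappa$-non-collapsed at all scales. Its scalar curvature is positive at the base point.

After subtracting constants, the functions $u_a/\eps$ converge to functions $v_a$. By \eqref{eq:xi}, $\xi/\eps$ converges to a constant vector $\zeta\neq0$. Steps 2 and 3 give
$$\nabla^2v_a=\zeta_aRc,\qquad\langle\nabla v_a,\nabla v_b\rangle+\zeta_a\zeta_bR=\delta_{ab}.$$
Rotate the indices so that $\zeta_2=0$. Then $\nabla v_2$ is a parallel unit field orthogonal to $\nabla v_1$. So the limit is the product of $\R$ with a complete, non-flat, $\kappa$-non-collapsed steady gradient soliton of dimension three. By Brendle's theorem \cite{Br}, every such soliton is a rescaled Bryant soliton.

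Lemma \ref{lem:AC} and the choice of $C_0$ now give the first two bounds in \eqref{eq:better} for small $\eps$. The tangent planes of the orbits converge to planes orthogonal to $\nabla v_2$, and these have positive curvature. Thus $(1-|\nabla\phi|^2)/\phi^2\geq c\eps^{-2}$ off the axis. It follows that $|\nabla\phi|\leq1$ and $\phi^2\leq C\eps^2$, which gives \eqref{eq:b}.

This proves \eqref{eq:better}. Steps 4 and 5 use only estimates on a single time slice, and by \eqref{eq:init} and \eqref{eq:der} these hold at time $-10$. So \eqref{eq:better} holds initially. For fixed $\eps$, the quantities in \eqref{eq:boot} are uniformly continuous in time on compact intervals of existence. Hence \eqref{eq:boot} persists, and the flow extends to time $10$.
\end{proof}

\begin{Lemma}[Shape of the Flow]\label{lem:shape}
On $\R^3\times\Sp^1\times[-10,10]$, we have
$$\big|\tfrac12\phi^2+t-\eps T(u,t)\big|\leq C\eps^2\big(\log\eps^{-1}+u_1^2\big).$$
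\end{Lemma}
\begin{proof}
Let $e=\frac12\phi^2+t-\eps T(u,t)$. Since $\Box\phi^2=-2-4|\nabla\phi|^2$, we have
$$\Box e=-2|\nabla\phi|^2-\eps\,\Pi_{ab}\partial_{ab}T=-2|\nabla\phi|^2+O(\eps^3Q).$$
Set
$$b=\eps^2\big(\log\eps^{-1}+u_1^2+4(t+10)+\log Q\big).$$
From $\Box u_1^2\geq-2$ and $\Box\log Q\geq Q/2-1$, we get $\Box b\geq\eps^2Q/2$. At time $-10$ we have $e=\eps^2(\frac12\phi_B^2-f)$, so $|e|\leq Cb$ by \eqref{eq:log}. For fixed $\eps$, the function $e$ grows at most linearly in $u_1$, while $b$ grows quadratically. The maximum principle gives $e\leq Ab$ for large $A$.

On the set where $e+Ab<0$, with $A\geq1$, we have
$$\tfrac12\phi^2\leq10+\eps u_1+C\eps-\eps^2u_1^2\leq11.$$
There \eqref{eq:b} gives $|\nabla\phi|^2\leq C\eps^2Q$, so $\Box(e+Ab)\geq0$ if $A$ is large. Hence this set is empty. Finally, $\log Q\leq C\log\eps^{-1}$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}

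\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eta\leq1$. There are only countably many diffeomorphism types of compact manifolds with boundary. So it suffices to take an arbitrary sequence of flows, base points $x_{0,i}$, and times $t_i$ as in the theorem, and to find admissible domains of finitely many types along a subsequence.

Let $F_i(p)=\dW_{-2}((x_{0,i},0),p)$. The sets
$$\{F_i\leq3\}\cap\big(M_i\times[t_i-\tfrac14,t_i]\big)$$
are bounded. Pass to a subsequence along which they converge to $Z$, with $t_i\to t_\infty$. By Lemma \ref{lem:F}(1), we may assume that $F_i$ converges to a continuous function $F$.

The set
$$\mathcal B=\{z\in Z:\ \tf(z)=t_\infty,\ \N_z(0)\leq-\log2\}$$
is compact, and we claim that it is countable. If not, the graph of $\N_\cdot(0)$ over $\mathcal B$ has a non-isolated point. So there are $z_j\to z$ in $\mathcal B$ with $z_j\neq z$ and $\N_{z_j}(0)\to\N_z(0)$. By Lemma \ref{lem:two}, a blow-up at scale $d(z,z_j)$ has limit $\mathbb P^1\times\mathbb C$. Then $\N_z(0)=\log2-1>-\log2$, a contradiction.

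We can therefore choose an interval $[a,b]\subseteq(1,1+\eta)$ of positive length which is disjoint from $F(\mathcal B)$. By compactness and (B), there are $W>-\log2$ and $\sigma\in(0,\frac14)$ such that, for large $i$,
$$\N_{x,t}(\sigma)\geq W\qquad\text{whenever }a\leq F_i(x,t)\leq b\text{ and }t\in[t_i-\sigma,t_i].$$
At these points, Lemma \ref{lem:reg} gives
\begin{equation}\label{eq:typeI}
\rrm(x,t)\geq c\sqrt{t_i-t}.
\end{equation}

Put $e=(a+b)/2$ and $\beta=(b-a)/10$. Let $s_i=t_i-\sigma'$, where $\sigma'\leq\sigma$ is a small constant. By \eqref{eq:typeI}, (A), and (D), the regions $\{a<F_i(\cdot,s_i)<b\}$ have uniformly bounded geometry and volume. So they subconverge smoothly, and $F_i(\cdot,s_i)$ converges to a proper Lipschitz function with values in $(a,b)$. Smooth this function, and transplant a regular level set near the value $e$. We obtain compact smooth domains $D_i$, whose boundaries have uniformly bounded geometry, such that at time $s_i$
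$$F_i<e+\beta\ \text{ on }D_i,\qquad F_i>e-\beta\ \text{ on }\overline{M_i\setminus D_i}.$$

The function $(t_i-t)^{-1/2}$ is integrable. So if $\sigma'$ is small, Lemma \ref{lem:F}(2), \eqref{eq:typeI}, and a continuity argument show that
$$|F_i-e|\leq2\beta\qquad\text{on }\partial D_i\times[s_i,t_i].$$
We may also assume that $2\sqrt{H\sigma'}\leq\beta$. Apply Lemma \ref{lem:F}(3) to $D_i$ and to $\overline{M_i\setminus D_i}$. At all times in $[s_i,t_i]$, we obtain
$$F_i\leq e+3\beta<1+\eta\ \text{ on }D_i,\qquad F_i\geq e-3\beta>1\ \text{ on }\overline{M_i\setminus D_i}.$$
Since $F_i<1$ on $P^*(x_{0,i},0;1)$, the interior of $D_i$ satisfies the required inclusions at time $t_i$.

Finally, by \eqref{eq:typeI} and Shi's estimates, the domains $D_i$ are tame over $[s_i,s_i+\sigma'/2]$, after a time translation. By Theorem \ref{thm:tame}, they have finitely many diffeomorphism types.
\end{proof}

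\begin{proof}[Proof of Theorem \ref{thm:counter}]
Choose an integer $n\geq4\pi N$. Let $\chi$ be a compactly supported cutoff function with $0\leq\chi\leq1$ which equals $1$ near $0$. Take
$$V(y,-10)=(4\Lambda+8)\,e^{10n^2}\chi(y_1/\ell)\cos(ny_2).$$
Then $V(y,0)=(4\Lambda+8)\chi_\ell(y_1)\cos(ny_2)$, where $\chi_\ell\to1$ locally uniformly as $\ell\to\infty$. Fix $\ell$ so large that $|\partial_1V|\leq\frac12$, and that $\chi_\ell\geq\frac12$ on $[-\Lambda-1,\Lambda+1]$. With $y^j=(0,2\pi j/n)$, we then have
\begin{equation}\label{eq:T}
T(y^j,0)\geq2,\qquad T(y,0)\leq-1\quad\text{if }|y_1|\leq\Lambda+1\text{ and }\cos(ny_2)=-1.
\end{equation}
Let $g_t$ be the flow of Proposition \ref{prop:exist}, and let $g_{i,t}$ be the closed flows of Lemma \ref{lem:close}. These satisfy (1). We will verify (2) by choosing first a small $\sigma$, then a small $\eps$, and then a large $i$.

For $s\in[0,\frac12]$, let $\gamma(s)$ be the point with $u(\gamma(s),-10)=(0,s)$ and with a fixed $\Sp^2$-coordinate. Put $x_j=\gamma(2\pi j/n)$ for $0\leq j\leq N$.

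\emph{Step 1: the points $x_j$ survive.} Choose $\rho>0$ so that $T(y,0)\geq1$ whenever $|y-y^j|\leq\rho$. For such $y$ and for $t\leq0$, we have $\eps T(y,t)-t\geq\eps+|t|/2$. As long as $|u(x_j,t)-y^j|\leq\rho$, Lemma \ref{lem:shape} gives $\phi^2(x_j,t)\geq\eps+|t|$. By \eqref{eq:b} and \eqref{eq:der}, it follows that
$$Q(x_j,t)\leq\frac C{\eps+|t|},\qquad|\partial_tu(x_j,t)|=|\Delta u(x_j,t)|\leq\frac{C\eps}{\eps+|t|}.$$
The total change of $u$ is at most $C\eps\log\eps^{-1}$, which is less than $\rho$. So these bounds hold for all $t\in[-10,0]$, and
\begin{equation}\label{eq:xj}
|u(x_j,0)-y^j|\leq C\eps\log\eps^{-1},\qquad\rrm(x_j,t)\geq c\sqrt{\eps+|t|}.
\end{equation}

\emph{Step 2: they lie in $P^*_0(x_0,0;1)$.} Fix $\sigma\in(0,\frac14)$. For $\eps$ small depending on $\sigma$, the same continuity argument gives $Q\leq C/\sigma$ on $\gamma\times[-10,-\sigma]$. The curve $\gamma$ is normal to the orbits and has initial length $\frac12$. By \eqref{eq:c}, its length at time $-\sigma$ is at most $\frac35$ when $\eps$ is small.

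For large $i$, this length bound and the curvature bound in \eqref{eq:xj} hold for $g_{i,t}$, with slightly worse constants. Apply Lemma \ref{lem:F} to $F=\dW_{-1}((x_0,0),\cdot)$ on the closed flow. Use part (2) along the worldlines of $x_0$ and $x_j$, and part (1) at time $-\sigma$. This gives
$$F(x_j,0)\leq\tfrac23+C\sqrt\sigma,$$
where $C$ is independent of $\sigma$ and $\eps$. For small $\sigma$, the right side is less than $1$.

\emph{Step 3: they are separated.} Let $w_i$ be the heat solution on the closed flow whose initial value is $u_1$, truncated to a constant before the cap, at a level tending to infinity. These functions are $1$-Lipschitz. They converge locally uniformly to $u_1$, by uniqueness of heat solutions of linear growth. On $P^*_0(x_0,0;\Lambda,2,2)$, we have $|w_i-w_i(x_0,0)|<\Lambda$. So for large $i$, this set is disjoint from the compact set $\{|u_1(\cdot,0)|=\Lambda+1\}$.

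The component of $P^*_0(x_0,0;\Lambda,2,2)$ containing $x_j$ therefore lies in $\{|u_1(\cdot,0)|<\Lambda+1\}$. In this region, Lemma \ref{lem:shape} and $\phi^2\geq0$ give
$$T(u,0)\geq-C\eps\log\eps^{-1}>-1.$$
By \eqref{eq:T}, the function $u_2(\cdot,0)$ omits all odd multiples of $\pi/n$ there. By \eqref{eq:xj}, the values $u_2(x_j,0)$ lie in distinct arcs of the complement of these points. Hence $x_0,\dots,x_N$ lie in distinct components.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACh} G. Anderson and B. Chow, \emph{A pinching estimate for solutions of the linearized Ricci flow system on 3-manifolds}, Calc. Var. Partial Differential Equations 23 (2005).
\bibitem{AC} M. Anderson and J. Cheeger, \emph{Diffeomorphism finiteness for manifolds with Ricci curvature and $L^{n/2}$-norm of curvature bounded}, Geom. Funct. Anal. 1 (1991).
\bibitem{Bam1} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.
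\bibitem{Bam2} R. Bamler, \emph{Compactness theory of the space of super Ricci flows}, Invent. Math. 233 (2023).
\bibitem{Bam3} R. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.
\bibitem{BCCD} R. Bamler, C. Cifarelli, R. Conlon and A. Deruelle, \emph{A new complete two-dimensional shrinking gradient K\"ahler-Ricci soliton}, Geom. Funct. Anal. 34 (2024).
\bibitem{BL} R. Bamler and Y. Lai, \emph{Cylindrical Ricci flows and the PDE--ODI principle}, arXiv:2611.29246.
\bibitem{Br} S. Brendle, \emph{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math. 194 (2013).
\bibitem{Bry} R. Bryant, \emph{Ricci flow solitons in dimension three with $SO(3)$-symmetries}, preprint (2005).
\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).
\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).
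\bibitem{CCD} C. Cifarelli, R. Conlon and A. Deruelle, \emph{On finite time Type I singularities of the K\"ahler-Ricci flow on compact K\"ahler surfaces}, arXiv:2203.04380.
\bibitem{CCHZ} C. Cifarelli, R. Conlon, M. Hallgren and J. Zhang, \emph{Finite time singularities of the Ricci flow on compact K\"ahler surfaces are of Type I}, arXiv:2609.16733.
\bibitem{FL1} H. Fang and Y. Li, \emph{On the structure of noncollapsed Ricci flow limit spaces}, arXiv:2510.12398.
\bibitem{FL2} H. Fang and Y. Li, \emph{Singular sets in noncollapsed Ricci flow limit spaces}, arXiv:2510.26317.
\bibitem{Fl} H. Fluck, \emph{Diffeomorphism finiteness for non-collapsed solutions to the Ricci flow on K\"ahler surfaces}, arXiv:2611.39141.
\bibitem{Ko} S. Kodani, \emph{Convergence theorem for Riemannian manifolds with boundary}, Compositio Math. 75 (1990).
\bibitem{LW} Y. Li and B. Wang, \emph{On K\"ahler Ricci shrinker surfaces}, arXiv:2301.09784.
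\bibitem{McC} D. McCullough, \emph{Isometries of elliptic 3-manifolds}, J. London Math. Soc. 65 (2002).
\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Amer. Math. Soc., 2007.
\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).
\end{thebibliography}

\end{document}
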